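\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}{Statement}
\newtheorem{step}{Step}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\PP{\mathcal{P}}

\title[Uniqueness of an $\ell_p$-ellipsoid]{Uniqueness of an $\ell_p$-ellipsoid\\ with given Steiner polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $\ell_p$-ellipsoid is the image of the unit ball of $\ell_p^n$ under a positive diagonal matrix. We prove that, for all $n$ and all $1\le p\le\infty$, its semiaxes are determined up to order by the volumes of its neighbourhoods in $\ell_p^n$. For $p=\infty$ this is Vieta's theorem. For $p=2$ it is the Gusakova--Zaporozhets conjecture, recently settled by Myroshnychenko, Tatarko and Yaskin. For $1<p\le2$, and so for ordinary ellipsoids, we also give a criterion for a sequence to be the sequence of intrinsic volumes of an $\ell_p$-ellipsoid. For a general symmetric norm uniqueness fails already in $\R^3$.
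\end{abstract}

\maketitle

\section{Introduction}

\subsection{Intrinsic volumes in $\ell_p^n$}

Fix $1\le p\le\infty$. Let $B=B_p^n$ be the unit ball of $\ell_p^n$, and let
\[
\kappa_k=\Vol_k(B_p^k)=\frac{(2\Gamma(1+1/p))^k}{\Gamma(1+k/p)}.
\]
For a convex body $K\subset\R^n$ the volume of its $r$-neighbourhood in $\ell_p^n$ is a polynomial in $r$, the \emph{Steiner polynomial} of $K$. We write it as
\begin{equation}\label{steiner}
\Vol(K+rB)=\sum_{k=0}^n\kappa_k\kappa_{n-k}\,v_k(K)\,r^{n-k}.
\end{equation}
In terms of mixed volumes (see \cite[Chapter 5]{Sch}),
\[
\kappa_k\kappa_{n-k}\,v_k(K)=\binom nk V(K[k],B[n-k]).
\]
For $p=2$ the numbers $\kappa_kv_k(K)$ are the usual intrinsic volumes.

The \emph{$\ell_p$-ellipsoid} with semiaxes $a_1,\dots,a_n>0$ is the body
\[
\E=\diag(a_1,\dots,a_n)B.
\]
It is an ellipsoid for $p=2$, a rectangular box for $p=\infty$, and a cross-polytope for $p=1$.

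Petrov and Tarasov \cite{PT} suggested that the Steiner polynomial may determine a body within certain natural families with $n$ parameters. Their model example is the family of boxes, where this follows from Vieta's theorem. For ellipsoids it was conjectured by Gusakova and Zaporozhets in 2017, and proved for $n=3$ in \cite{PT}. Myroshnychenko, Tatarko and Yaskin proved the analogue for dual volumes \cite{MTY1} and, very recently, the conjecture itself in all dimensions \cite{MTY2}.

We show that boxes and ellipsoids are two cases of one theorem, which holds in every space $\ell_p^n$.

\begin{theorem}\label{main}
Let $n\ge1$ and $1\le p\le\infty$. If two $\ell_p$-ellipsoids $\E_1,\E_2\subset\R^n$ satisfy $v_k(\E_1)=v_k(\E_2)$ for $k=1,\dots,n$, then their semiaxes coincide up to order.
\end{theorem}

Consequently, the mixed volumes of a pair of $\ell_p$-ellipsoids determine the pair up to a volume-preserving linear map. The symmetries of $B$ alone do not imply Theorem~\ref{main}: in Section~\ref{sec:example} we show that it becomes false if $B$ is replaced by the cuboctahedron.

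We take several ideas from \cite{MTY2}, where they appear for $p=2$. These are to use elementary symmetric functions as coordinates, to extend $v_k$ to polynomials with positive coefficients, and to study the second differences in $k$ of the Jacobian matrix. The proof in \cite{MTY2} rests on the fact that these differences have a fixed sign off the diagonal. For large $p$ the inequalities used there do not give this sign. We therefore allow terms of the wrong sign, estimate them (Lemma~\ref{monotone}), and absorb them by a quantitative form of the inequality $v_k^2\ge v_{k-1}v_{k+1}$ (Lemma~\ref{gap}).

\subsection{Explicit formulas}

Let $1<p<\infty$, and put
\[
\theta=1/p,\qquad \lambda=1-\theta .
\]
Let $\PP$ be the set of polynomials $Q(t)=\sum_{j=0}^nq_jt^j$ with all $q_j\ge0$ and $q_0,q_n>0$. Inequalities between polynomials are understood coefficientwise. For $Q\in\PP$ put
\[
W_k(t)=\sum_{i<k\le j}(j-i)q_iq_jt^{i+j},\qquad \mu_k(t)=q_k\,t^{\theta k}Q(t)^{-\theta}.
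\]
Then $W_0=W_{n+1}=0$ and $W_{k+1}-W_k=q_kt^k(tQ'-kQ)$. Hence
\begin{equation}\label{exact}
\theta\,t^{-\lambda k}\,\frac{W_{k+1}-W_k}{Q^{1+\theta}}=-t\mu_k'(t).
\end{equation}

\begin{definition}
For $Q\in\PP$ we set
\begin{equation}\label{defv}
v_k(Q)=\theta\int_0^\infty\frac{t^{-\lambda k}W_k}{Q^{1+\theta}}\,\frac{dt}t
=\theta\int_0^\infty\frac{t^{-\lambda k}W_{k+1}}{Q^{1+\theta}}\,\frac{dt}t .
\end{equation}
The first integral is used for $1\le k\le n$ and the second for $0\le k\le n-1$.
\end{definition}

The functions integrated against $dt/t$ are $O(\min(t^\theta,t^{-\theta}))$, locally uniformly in $Q$. So $v_k$ is positive and continuous on $\PP$. By \eqref{exact} the two integrals agree for $0<k<n$, and
\[
v_0(Q)=q_0^\lambda,\qquad v_n(Q)=q_n^\lambda .
\]
Integration of \eqref{exact} over a half-line gives
\begin{equation}\label{mubound}
\mu_k(t)\le v_k(Q)\qquad(t>0,\ 0<k<n).
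\end{equation}
Changes of the variable show that, for $b,c>0$,
\begin{equation}\label{scaling}
v_k\bigl(cQ(bt)\bigr)=c^\lambda b^{\lambda k}v_k(Q),\qquad
v_k\bigl(t^nQ(1/t)\bigr)=v_{n-k}(Q).
\end{equation}

The \emph{polynomial of the $\ell_p$-ellipsoid} with semiaxes $a_1,\dots,a_n$ is
\[
P(t)=\prod_{i=1}^n(1+x_it)=\sum_{j=0}^ns_jt^j,\qquad x_i=a_i^{1/\lambda}.
\]
Let $s_j^{(i)}$ be the $j$-th elementary symmetric function of the numbers $x_l$, $l\ne i$, equal to zero for $j<0$ and $j\ge n$. Put
\[
H_k(t)=\sum_{i=1}^n\frac{x_is_{k-1}^{(i)}}{1+x_it}.
\]
From $s_k=s_k^{(i)}+x_is_{k-1}^{(i)}$ and $\sum_ix_is_{k-1}^{(i)}=ks_k$ we get $tH_{k+1}-H_k=s_k(tP'/P-k)$. By induction on $k$, for $Q=P$ we have
\begin{equation}\label{WH}
W_k=t^kH_kP .
\end{equation}

For $p=2$ the next formula is due to Gusakova, Spodarev and Zaporozhets \cite{GSZ}, and its form \eqref{defv} is given in \cite{MTY2}.

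\begin{statement}\label{formula}
If $P$ is the polynomial of an $\ell_p$-ellipsoid $\E$, then $v_k(\E)=v_k(P)$ for $0\le k\le n$.
\end{statement}

\begin{proof}
For $k=n$ both sides equal $a_1\cdots a_n$. Let $k<n$.

Every point $y\notin\E$ has a unique nearest point $z\in\partial\E$ in the $\ell_p$-norm. It is characterized by the condition that the gradient of $\|\cdot\|_p^p$ at $\xi=y-z$ is an outer normal to $\E$ at $z$. This condition means that
\[
z_i=S^{-\theta}x_i\xi_i,\qquad\text{where}\quad S=\sum_{i=1}^nx_i|\xi_i|^p .
\]
Thus $\xi\mapsto\xi+z(\xi)$ is a $C^1$ bijection of $rB\setminus\{0\}$ onto $(\E+rB)\setminus\E$.

The Jacobian matrix of $z(\xi)$ is $S^{-\theta}\diag(x_i)(\mathrm{Id}-\xi g^\top)$, where $g_i=x_i|\xi_i|^{p-1}\sgn(\xi_i)/S$. Its principal minor on a set $J$ of $k$ indices equals
\[
S^{-\theta k-1}\prod_{l\in J}x_l\ \sum_{i\notin J}x_i|\xi_i|^p .
\]
So the Jacobian of our bijection is $\sum_{k=0}^{n-1}D_k(\xi)$, where
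\[
D_k(\xi)=S^{-\theta k-1}\sum_{i=1}^nx_i|\xi_i|^ps_k^{(i)}
\]
is positive and homogeneous of degree $-k$. Comparing with \eqref{steiner} and using homogeneity, we obtain
\[
\kappa_k\kappa_{n-k}v_k(\E)=\int_BD_k\,d\xi
=\frac1{\Gamma(1+\theta(n-k))}\int_{\R^n}D_k\,e^{-\|\xi\|_p^p}\,d\xi .
\]
In other words, $v_k(\E)=\Gamma(1+\theta k)\,\mathbb E D_k(\xi)$, where the $|\xi_i|^p$ are independent gamma variables with shape parameter $\theta$. Now
\[
\Gamma(1+\theta k)S^{-\theta k-1}=\int_0^\infty t^{\theta k}e^{-tS}dt,
\qquad
\mathbb E\,|\xi_i|^pe^{-tS}=\frac{\theta P(t)^{-\theta}}{1+x_it}.
\]
Therefore $v_k(\E)=\theta\int_0^\infty t^{\theta k}H_{k+1}P^{-\theta}dt$, which is $v_k(P)$ by \eqref{WH}.
\end{proof}

For boxes, Vieta's theorem also tells which sequences occur: one forms a polynomial and checks whether its roots are real. Our second result is a criterion of this kind, and it covers ordinary ellipsoids.

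\begin{theorem}\label{range}
Let $1<p\le2$. Let $w_0=1,w_1,\dots,w_n$ be positive numbers with $w_k^2\ge w_{k-1}w_{k+1}$ for $0<k<n$.
\begin{enumerate}
\item There is a polynomial $Q\in\PP$ with positive coefficients such that $v_k(Q)=w_k$ for all $k$.
\item Let $Q$ be any such polynomial. An $\ell_p$-ellipsoid $\E$ with $v_k(\E)=w_k$ for all $k$ exists if and only if all roots $t_1,\dots,t_n$ of $Q$ are real. In this case $Q$ is unique, and the semiaxes of $\E$ are $|t_i|^{-\lambda}$.
\end{enumerate}
\end{theorem}

The hypothesis holds for $w_k=v_k(K)$ with any convex body $K$. Indeed, $V(K[k],B[n-k])$ is log-concave in $k$ by the Alexandrov--Fenchel inequality, and the function $\Gamma(1+x/p)/\Gamma(1+x)$ is log-concave for $x\ge0$, because the second derivative of its logarithm is $\sum_{m\ge1}\bigl((x+mp)^{-2}-(x+m)^{-2}\bigr)$.

\section{Proof of Theorem \ref{main}}

\begin{step}
The theorem holds for $p=1$ and $p=\infty$.
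\end{step}

\begin{proof}
For $p=\infty$ we have $\Vol(\E+rB)=2^n\prod_i(a_i+r)$.

Let $p=1$, $a_1\ge\dots\ge a_n$ and $1\le k\le n$. Replace $\E$ by its section with the first $k$ coordinates free, and $B$ by its section with the last $n-k$ coordinates free. Since mixed volumes are monotone, this gives $v_k(\E)\ge a_1\cdots a_k$. Next, both $\E$ and $a_kB$ lie in the $\ell_1$-ellipsoid with semiaxes $a_1,\dots,a_k,a_k,\dots,a_k$. Hence $V(\E[k],B[n-k])\le\kappa_na_1\cdots a_k$. As $\kappa_k\kappa_{n-k}=\binom nk\kappa_n$, we get $v_k(\E)=a_1\cdots a_k$.
\end{proof}

From here on $1<p<\infty$ and $n\ge2$, the case $n=1$ being trivial. We use Newton's inequalities in the following weak form: the elementary symmetric functions of positive numbers form a log-concave sequence \cite{HLP}.

\begin{step}\label{centre}
Let $P$ be the polynomial of an $\ell_p$-ellipsoid, and let $0<k<n$. There is $b>0$ such that the polynomial $P(bt)$ has a largest coefficient at $t^k$ and satisfies $v_k>v_{k-1}$ and $v_k>v_{k+1}$.
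\end{step}

\begin{proof}
Define a function and a finite measure on $(0,\infty)$ by
\[
\rho=H_k/H_{k+1},\qquad d\nu=\theta\,t^{\theta k-1}H_{k+1}P^{-\theta}\,dt .
\]
By \eqref{defv} and \eqref{WH},
\begin{equation}\label{three}
v_{k-1}=\int t^\lambda\rho\,d\nu,\qquad
v_k=\int\rho\,d\nu=\int t\,d\nu,\qquad
v_{k+1}=\int t^\theta d\nu .
\end{equation}
We claim that
\begin{equation}\label{rho}
\frac{s_{k-1}}{s_k}\le\rho(t)\le\frac{s_k}{s_{k+1}},\qquad\text{and $\rho$ is nonincreasing.}
\end{equation}
The value $\rho(t)$ is the average of the numbers $\rho_i=s_{k-1}^{(i)}/s_k^{(i)}$ with weights proportional to $x_is_k^{(i)}/(1+x_it)$. Each $\rho_i$ satisfies the two bounds in \eqref{rho}, by Newton's inequalities and the identities $s_j=s_j^{(i)}+x_is_{j-1}^{(i)}$.

For $i\ne l$ let $\sigma_j$ be the elementary symmetric functions of the $n-2$ variables other than $x_i,x_l$. Then $\rho_i=f(x_l)$ and $\rho_l=f(x_i)$, where
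\[
f(x)=\frac{\sigma_{k-1}+x\sigma_{k-2}}{\sigma_k+x\sigma_{k-1}}
\]
is nonincreasing, again by Newton's inequalities. So the $\rho_i$ are ordered in the same way as the $x_i$. The quantity $-t\rho'(t)$ is the covariance of $\rho_i$ and $x_it/(1+x_it)$ with respect to the above weights. It is therefore nonnegative, and \eqref{rho} follows.

Let $\langle\cdot\rangle$ denote the mean with respect to the normalized measure $\nu$, and put $b=\langle t\rangle=\langle\rho\rangle$. By \eqref{rho} and log-concavity, $s_kb^k=\max_js_jb^j$. Jensen's inequality and Chebyshev's inequality for oppositely monotone functions give
\[
\frac{v_{k+1}}{v_k}=\frac{\langle t^\theta\rangle}b<b^{-\lambda},
\qquad
\frac{v_{k-1}}{v_k}=\frac{\langle t^\lambda\rho\rangle}b\le\langle t^\lambda\rangle<b^\lambda .
\]
It remains to apply \eqref{scaling}.
\end{proof}

For $Q\in\PP$ and $0<k<n$ we introduce two functionals, both homogeneous of degree $\lambda$ in $Q$:
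\[
\Lambda_k(Q)=2v_k(Q)-v_{k-1}(Q)-v_{k+1}(Q),\qquad
I_k(Q)=\int_0^\infty\min(t^\theta,t^{-\theta})\,\mu_k(t)\,\frac{dt}t .
\]
The last step depends on two lemmas, which are proved in Sections~\ref{sec:monotone} and~\ref{sec:gap}.

\begin{lemma}\label{monotone}
Put $\varepsilon=0$ if $p\le2$, and $\varepsilon=e^{-2}$ if $p>2$. Let $P,R\in\PP$, $R\le P$ and $0<k<n$. Suppose that $P$ and $R$ have the same coefficient at $t^k$, and that it is a largest coefficient of $P$. Then
\[
\Lambda_k(P)+\varepsilon\lambda I_k(P)\le\Lambda_k(R)+\varepsilon\lambda I_k(R).
\]
\end{lemma}

\begin{lemma}\label{gap}
Let $p\ge2$ and $0<k<n$. The polynomial of any $\ell_p$-ellipsoid satisfies
\[
v_k^2-v_{k-1}v_{k+1}\ge\frac38\,\theta\,v_kI_k .
\]
\end{lemma}

\begin{step}
If the polynomials $P$ and $Q$ of two $\ell_p$-ellipsoids satisfy $v_j(P)=v_j(Q)$ for all $j$, then $P=Q$.
\end{step}

\begin{proof}
Write $P=\sum s_jt^j$ and $Q=\sum q_jt^j$. Suppose that
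\[
M=\max_j\,\max(q_j/s_j,\ s_j/q_j)>1 .
\]
Interchanging $P$ and $Q$ if necessary, we have $q_k=Ms_k$ for some $k$. The values $v_0$ and $v_n$ determine the extreme coefficients, so $0<k<n$.

Replace $P(t)$ and $Q(t)$ by $P(bt)$ and $Q(bt)$, where $b$ is given by Step~\ref{centre} for $P$. This is a common dilation of the two bodies, and it does not change $M$. Put $R=Q/M$. Then
\[
M^{-2}P\le R\le P,\qquad v_j(R)=M^{-\lambda}v_j(P)\quad\text{for all }j,
\]
and the pair $P,R$ satisfies the assumptions of Lemma~\ref{monotone}. By the choice of $b$ we have $v_k(R)>v_{k\pm1}(R)$. Hence $\Lambda_k(R)>0$ and
\begin{equation}\label{lower}
\Lambda_k(P)-\Lambda_k(R)=(M^\lambda-1)\Lambda_k(R)\ge\lambda\log M\cdot\Lambda_k(R)>0 .
\end{equation}
For $p\le2$ this contradicts Lemma~\ref{monotone}.

Let $p>2$. Lemma~\ref{gap} holds for $Q$, and by homogeneity also for $R$. Thus, with all quantities evaluated at $R$,
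\[
\frac38\,\theta I_k\le v_k-\frac{v_{k-1}v_{k+1}}{v_k}
=\Lambda_k-\frac{(v_k-v_{k-1})(v_k-v_{k+1})}{v_k}\le\Lambda_k .
\]
Since $P\le M^2R$ and the coefficients at $t^k$ agree, $I_k(P)\ge M^{-2\theta}I_k(R)$. Lemma~\ref{monotone} now gives
\begin{align*}
\Lambda_k(P)-\Lambda_k(R)&\le e^{-2}\lambda(1-M^{-2\theta})I_k(R)\\
&\le2e^{-2}\lambda\log M\cdot\theta I_k(R)
\le\frac{16}{3e^2}\,\lambda\log M\cdot\Lambda_k(R).
\end{align*}
As $16<3e^2$, this contradicts \eqref{lower}.
\end{proof}

The roots of the polynomial determine the semiaxes, so Theorem~\ref{main} follows from Statement~\ref{formula}.

\section{Proof of Lemma \ref{monotone}}\label{sec:monotone}

\subsection{The Jacobian matrix}

For $Q\in\PP$ put
\[
A_k(t)=\sum_{i<k}(k-i)q_it^i .
\]
The following computation extends the one made in \cite{MTY2} for $p=2$.

\begin{statement}\label{jacobian}
For $0\le k\le j\le n$ and $j\ge1$,
\[
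\frac{\partial v_k}{\partial q_j}=\theta\lambda\int_0^\infty\frac{t^{j-\lambda k}A_k}{Q^{1+\theta}}\,\frac{dt}t .
\]
\end{statement}

\begin{proof}
For $k=0$ both sides vanish. Let $k\ge1$ and $T=\sum_{i<k}q_it^i$. Then $W_k=t(TQ'-T'Q)$, and $T$ does not depend on $q_j$. Differentiating the first integral in \eqref{defv}, we get
\[
\frac{\partial v_k}{\partial q_j}=\theta\int_0^\infty\frac{t^{j-\lambda k}}{Q^{1+\theta}}
\Bigl(jT+\theta tT'-(1+\theta)T\frac{tQ'}Q\Bigr)\frac{dt}t .
\]
This is legitimate because the integrand is again $O(\min(t^\theta,t^{-\theta}))$, locally uniformly in $Q$. The function $G=t^{j-\lambda k}TQ^{-1-\theta}$ vanishes at $0$ and at $\infty$, and
\[
tG'=\frac{t^{j-\lambda k}}{Q^{1+\theta}}\Bigl((j-\lambda k)T+tT'-(1+\theta)T\frac{tQ'}Q\Bigr).
\]
After $tG'$ is subtracted from the integrand, the bracket becomes $\lambda(kT-tT')=\lambda A_k$.
\end{proof}

\subsection{The second differences}

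Every polynomial $Q$ on the segment from $R$ to $P$ has the same coefficient $q_k$, and $q_i\le q_k$ for all $i$. It suffices to show that at such a polynomial
\[
\frac{\partial}{\partial q_j}(\Lambda_k+\varepsilon\lambda I_k)\le0\qquad(j\ne k).
\]
The substitution $Q\mapsto t^nQ(1/t)$ interchanges $\Lambda_k,I_k$ with $\Lambda_{n-k},I_{n-k}$, so we may assume that $j>k$. By Statement~\ref{jacobian},
\[
-\frac{\partial}{\partial q_j}(\Lambda_k+\varepsilon\lambda I_k)
=\theta\lambda q_k\int_0^\infty\frac{t^{j+\theta k}}{Q^{1+\theta}}
\Bigl(F(t)+\varepsilon\min(t^\theta,t^{-\theta})\Bigr)\frac{dt}t ,
\]
where, with $y=t^\lambda$,
\begin{gather*}
F(t)=\frac{yA_{k-1}-2A_k+y^{-1}A_{k+1}}{q_kt^k}
=\frac1y\Bigl(1+\sum_{m=1}^k\frac{q_{k-m}}{q_k}\,t^{-m}c_m\Bigr),\\
c_m=(m+1)-2my+(m-1)y^2=m(1-y)^2+1-y^2 .
\end{gather*}
If $t\le1$, then all $c_m$ are nonnegative and $F(t)>0$. It remains to prove that $F(t)\ge-\varepsilon t^{-\theta}$ for $t>1$.

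Let $p\le2$. Then $y^2\le t$, so $c_m\ge1-t$ and
\[
yF(t)\ge1-(t-1)\sum_{m\ge1}t^{-m}=0 .
\]

Let $p>2$. (Now $F$ can be negative: take $k=1$, $q_0=q_1$, $t=4$ and $p$ large.) The sequence $c_m$ increases to infinity and $c_1=2(1-y)<0$. So there is $N\ge1$ such that $c_m<0$ exactly for $m\le N$. Since $t^{-m}=t^{-\theta m}y^{-m}\le t^{-\theta}y^{-m}$, we have
\[
yF(t)\ge1+t^{-\theta}\sum_{m=1}^Ny^{-m}c_m
\ge t^{-\theta}\Bigl(1+\sum_{m=1}^Ny^{-m}c_m\Bigr)
=t^{-\theta}\,\frac{N+1-Ny}{y^N}.
\]
The last equality is checked by induction on $N$. The function $(Ny-N-1)y^{-N-1}$ attains its maximum at $y=(1+1/N)^2$, and this maximum equals
\[
(1+1/N)^{-2N-1}<e^{-2}.
\]
Thus $F(t)\ge-e^{-2}t^{-\theta}$, and Lemma~\ref{monotone} is proved. \qed

\section{Proof of Lemma \ref{gap}}\label{sec:gap}

We write $t=e^u$ and $\mu(u)=\mu_k(e^u)$. For $u_0\in\R$ put
\[
I(u_0)=\int_\R e^{-\theta|u-u_0|}\mu(u)\,du,
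\]
so that $I_k=I(0)$. We shall prove that
\begin{equation}\label{goal}
v_k^2-v_{k-1}v_{k+1}\ge\frac38\,\theta\,v_kI(u_0)\qquad\text{for all }u_0\in\R .
\end{equation}

The function $\mu$ is log-concave, since each $\log(1+x_ie^u)$ is convex, and it tends to zero at $\pm\infty$. Passing from $P(t)$ to $P(bt)$ translates $\mu$ and multiplies it by $b^{\lambda k}$. By \eqref{scaling} this does not affect \eqref{goal}. So we assume that $\mu$ attains its maximum at $u=0$.

\subsection{A lower bound for $\Lambda_k$}

Let $\rho$ and $\nu$ be as in Step~\ref{centre}. By \eqref{exact} and \eqref{WH},
\begin{equation}\label{stein}
(t-\rho)\,d\nu=-d\mu_k .
\end{equation}
In particular $\rho(1)=1$. Since $\rho$ is nonincreasing, $(1-\rho(t))(t-1)\ge0$ for all $t$. Next, \eqref{three} gives
\begin{equation}\label{split}
\begin{split}
\Lambda_k&=\int(t+\rho-t^\theta-t^\lambda\rho)\,d\nu\\
&=\int\Bigl((t^\lambda-1)(t^\theta-1)+(t^\lambda-1)(1-\rho)\Bigr)d\nu .
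\end{split}
\end{equation}
Put
\[
\Psi(u)=\sgn(u)\bigl(1-e^{-\theta|u|/2}\bigr).
\]
We have $\theta\le\lambda$, and $\tanh z\ge1-e^{-z}$ for $z\ge0$. Therefore, for $u\ne0$,
\[
\frac{(t^\lambda-1)(t^\theta-1)}{|t-1|}
=\frac2{\coth(\lambda|u|/2)+\coth(\theta|u|/2)}
\ge\tanh\frac{\theta|u|}2\ge|\Psi(u)| .
\]
As $|t^\theta-1|\le|t-1|$, it also follows that $|t^\lambda-1|\ge|\Psi(u)|$. So the two terms in the last integral of \eqref{split} are at least $(t-1)\Psi$ and $(1-\rho)\Psi$, respectively. Using \eqref{stein} and integrating by parts, we obtain
\begin{equation}\label{Lambdalower}
\Lambda_k\ge\int(t-\rho)\Psi\,d\nu=\int_\R\Psi'(u)\mu(u)\,du .
\end{equation}

\subsection{Comparison with $I(u_0)$}

For $h>0$, the set $\{\mu>h\}$ is either empty or an interval $(-\alpha,\beta)$ containing $0$. For such an interval
\begin{align*}
\int_{-\alpha}^\beta\Psi'\,du&=2-e^{-\theta\alpha/2}-e^{-\theta\beta/2}\\
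&\ge1-e^{-\theta(\alpha+\beta)/2}
\ge\frac\theta2\int_{-\alpha}^\beta e^{-\theta|u-u_0|}du ,
\end{align*}
because the last integral is largest when $u_0$ is the midpoint. We integrate over $h$ and use \eqref{Lambdalower} to get $\theta I(u_0)\le2\Lambda_k$.

Let $\gamma=\sqrt{v_{k-1}v_{k+1}}/v_k$. Then $0<\Lambda_k\le2(1-\gamma)v_k$. In addition, \eqref{mubound} gives $\theta I(u_0)\le2v_k$. Consequently,
\[
\theta I(u_0)\le\min\bigl(4(1-\gamma),\,2\bigr)\,v_k\le\frac83(1-\gamma^2)\,v_k ,
\]
where we take the first entry of the minimum if $\gamma\ge1/2$ and the second otherwise. This is \eqref{goal}, and Lemma~\ref{gap} is proved. \qed

\section{Proof of Theorem \ref{range}}

\subsection{Existence of the polynomial}

Fix $q_0=1$ and $q_n=w_n^{1/\lambda}$. Choose $L\ge\max(q_0,q_n)$ so large that $L^\lambda(n+1)^{-\theta}>\max_kw_k$. On the cube $0\le q_1,\dots,q_{n-1}\le L$ consider the continuous functions
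\[
f_k=\log\frac{v_k(Q)}{w_k},\qquad d_k=f_{k-1}-2f_k+f_{k+1}.
\]
Here $f_0=f_n=0$. We need two observations about the faces of the cube.

If $q_k=0$, then $W_k=W_{k+1}$. By \eqref{defv} the numbers $v_{k-1},v_k,v_{k+1}$ are then the integrals of $t^\lambda,1,t^{-\lambda}$ against the same positive density. The Cauchy--Schwarz inequality gives $v_k^2<v_{k-1}v_{k+1}$, and hence $d_k>0$.

If $q_k=L$, then \eqref{mubound} gives $v_k\ge\mu_k(1)\ge L^\lambda(n+1)^{-\theta}$, and hence $f_k>0$.

By Brouwer's theorem the map
\[
q_k\mapsto\min\bigl(L,\max(0,q_k+d_k)\bigr),\qquad 0<k<n,
\]
has a fixed point. At this point all $q_k$ are positive by the first observation, and so all $d_k$ are nonnegative. The sequence $f_k$ is thus convex and vanishes at the ends, whence $f_k\le0$. By the second observation all $q_k$ are less than $L$. Therefore all $d_k$ vanish, and so do all $f_k$.

\subsection{The criterion}

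If the roots of $Q$ are real, then they are negative. Since $Q(0)=1$, this makes $Q$ the polynomial of the $\ell_p$-ellipsoid with semiaxes $|t_i|^{-\lambda}$, and Statement~\ref{formula} applies.

Conversely, let $P=\sum s_jt^j$ be the polynomial of an $\ell_p$-ellipsoid with $v_j(P)=w_j$ for all $j$. We show that $Q=P$. The extreme coefficients of $P$ and $Q$ agree. Suppose that $M=\max_jq_j/s_j>1$, and let the maximum be attained at $k$, so that $0<k<n$. Rescale the variable in both polynomials as in Step~\ref{centre}. Lemma~\ref{monotone} makes no assumption on the roots, so it applies to $P$ and $R=Q/M$ with $\varepsilon=0$. It gives
\[
0<\Lambda_k(P)\le\Lambda_k(R)=M^{-\lambda}\Lambda_k(P),
\]
which is impossible. Hence $Q\le P$. By Statement~\ref{jacobian} the function $v_1$ is strictly increasing in each of $q_1,\dots,q_n$. Since $v_1(Q)=v_1(P)$, we conclude that $Q=P$. \qed

\section{Other norms}\label{sec:example}

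The cuboctahedron
\[
C=\{x\in\R^3:\ \|x\|_\infty\le1,\ \|x\|_1\le2\}
\]
has all the symmetries of the cube. Its facets are six squares of area $2$ with normals $\pm e_i$ and eight triangles of area $\sqrt3/2$ with normals $(\pm1,\pm1,\pm1)/\sqrt3$.

Let $A=\diag(a,b,c)$ with $a\ge b\ge c>0$. The support function of $AC$ equals $a,b,c$ at the normals of the squares and $(a+b)/\sqrt3$ at the normals of the triangles. Hence $3V(AC,C,C)=4(2a+2b+c)$. Also $V(AC,AC,C)=abc\,V(A^{-1}C,C,C)$. Therefore
\[
\Vol(AC+rC)=\frac{20}3r^3+4(2a+2b+c)r^2+4(2ab+2ac+bc)r+\frac{20}3abc .
\]
The triples $(24,9,8)$ and $(18,16,6)$ both satisfy
\[
2a+2b+c=74,\qquad 2ab+2ac+bc=888,\qquad abc=1728 .
\]
So Theorem~\ref{main} does not extend to all symmetric norms.

Theorem~\ref{main} measures an $\ell_p$-ellipsoid in its own norm. The \emph{Euclidean} intrinsic volumes of these bodies were computed by Kabluchko, Marynych and Prochno \cite{KMP}. Our method does not decide whether they determine the semiaxes when $p\ne2,\infty$.

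\end{document}
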